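\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Asymptotic Freeness in Random Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random moment sequences, asymptotic freeness, free binomial distribution, Hankel determinants, large deviations.}

\begin{abstract}
The mixed moments up to order $n$ of $d$ non-commuting self-adjoint operators with spectra in given compact sets fill a convex body, whose dimension $N$ grows exponentially in $n$. We prove that a uniformly distributed point of this body is asymptotically free: its moments converge almost surely to those of a free product, whose factors solve an explicit extremal problem. This holds for arbitrary infinite compact sets and, more generally, for free products of finitely generated $C^*$-algebras. For intervals the factors are free binomial distributions, and the mean of the $d$ operators follows the Kesten--McKay law of the $(d+1)$-regular tree. The classical arcsine law is the case $d=1$ of this statement. We also prove a large deviations principle with speed $N$, whose rate function is a Szeg\H{o}-type limit of non-commutative Hankel determinants. The proofs rest on a system of independent coordinates for these moment spaces.
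\end{abstract}

\maketitle

\section{Introduction}

Let $E_1,\dots,E_d\subset\R$ be infinite compact sets. Given self-adjoint operators $X_1,\dots,X_d$ on a Hilbert space, with the spectrum of $X_i$ contained in $E_i$, and a unit vector $\xi$, consider the moments
\[
m_{i_1\dots i_k}:=\langle X_{i_1}\cdots X_{i_k}\xi,\xi\rangle,\qquad 1\le k\le n .
\]
The set $\M_n(E_1,\dots,E_d)$ of all vectors obtained in this way is a convex body of real dimension $d+d^2+\dots+d^n$. For $d=1$ it is the classical moment space of probability measures, whose geometry goes back to Karlin and Shapley (1953). Chang et al.\ (1993) asked for the behaviour of a typical point. They proved that under the uniform distribution on the moment space of an interval,
\begin{equation}\label{lln}
(m_1^{(n)},\dots,m_k^{(n)})\longrightarrow(m_1^*,\dots,m_k^*),\qquad n\to\infty,
\end{equation}
where the $m_j^*$ are the moments of the arcsine distribution. Gamboa and Lozada-Chang (2004) found the corresponding large deviations principle, with the reversed Kullback--Leibler divergence as rate function. Later work treats the simplex (Lozada-Chang, 2005), unbounded intervals (Dette and Nagel, 2012), matrix-valued measures (Gamboa et al., 2012) and constraints (Dette et al., 2018).

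Dette et al.\ (2017) studied the universality of \eqref{lln}. They replaced the uniform distribution by densities given by two potentials in the canonical moments. The limits they found are the basic laws of free probability: free binomial distributions on compact intervals, and their free Poisson and semicircle limits on $\R_+$ and $\R$. They remark that it seems hard to interpret the free binomial distribution directly in terms of random moments. Indeed, their model has a single variable, so that freeness itself cannot be seen in it, and the parameters of the limit are put in through the potentials.

In this article we show that free probability arises from Lebesgue measure alone. Under the uniform distribution on $\M_n(E_1,\dots,E_d)$, $d\ge2$, the variables $X_1,\dots,X_d$ become \emph{free} as $n\to\infty$, whatever the sets $E_i$ are. For $E_i=[-1,1]$, each $X_i$ has in the limit a free binomial distribution with two atoms, and
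\begin{equation}\label{KM}
\frac{X_1+\dots+X_d}{d}\quad\text{has the limit law}\quad
\frac{\sqrt{(4d-(d+1)^2x^2)_+}}{2\pi(1-x^2)}\,dx .
\end{equation}
This is the spectral measure of simple random walk on the $(d+1)$-regular tree (Kesten, 1959; McKay, 1981), a rescaled $(d+1)$-fold free convolution of a Bernoulli law. For $d=1$ the tree is $\mathbb Z$ and \eqref{KM} is the arcsine law. In contrast to the asymptotic freeness theorem of Voiculescu (1991), the model involves no random matrices, and neither independence nor unitary invariance is assumed.

The closest earlier work known to us in several non-commuting variables concerns free groups. Bakonyi and Timotin (2007) parametrize the positive definite functions on a free group by a sequence of contractions. Austin (2025) uses such parameters to prove large deviations principles with determinantal rate functions. His random positive definite functions are matrix coefficients of independent Haar unitaries, not uniform points of a moment space. We are not aware of earlier limit theorems for the uniform distribution on the spaces considered here.

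Section \ref{sec2} introduces moment spaces of free products of $C^*$-algebras, states the law of large numbers and identifies the limit for intervals and for groups. Section \ref{sec3} describes the independent coordinates, which exist although a general factor has no canonical moments, and states the large deviations principle. Section \ref{sec4} contains the proofs.

\section{Laws of Large Numbers}\label{sec2}

Let $d\ge2$. For $i=1,\dots,d$ let $A_i\neq\C$ be a unital $C^*$-algebra, generated by a finite-dimensional self-adjoint subspace $A_i^{(1)}\ni1$. Let $A_i^{(k)}$ be the span of the $k$-fold products of elements of $A_i^{(1)}$, and $A_i^{(0)}:=\C$. We assume throughout the aperiodicity condition
\begin{equation}\label{aper}
d\ge3\quad\text{or}\quad A_i^{(2)}\ne A_i^{(1)}\text{ for some }i .
\end{equation}
Let $A$ be the full unital free product of the $A_i$. Its states are the functionals $\langle\pi(\cdot)\xi,\xi\rangle$, where $\pi$ is given by unital representations of all $A_i$ on one Hilbert space and $\|\xi\|=1$. Let $A^{(k)}$ be the span of the $k$-fold products of elements of $\sum_iA_i^{(1)}$, and put $D_k:=\dim A^{(k)}$ and $D_{i,k}:=\dim A_i^{(k)}$. The $n$-th \emph{moment space} is
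\[
\M_n:=\{\varphi|_{A^{(n)}}:\varphi\text{ is a state of }A\}.
\]
It is a compact convex subset of the real affine space of Hermitian functionals on $A^{(n)}$ with $\varphi(1)=1$. This space has dimension $N:=D_n-1$. Since states separate the points of $A$, the set $\M_n$ has non-empty interior and carries a uniform distribution. The choice $A_i=C(E_i)$, $A_i^{(1)}=\operatorname{span}\{1,x\}$ gives $\M_n(E_1,\dots,E_d)$.

Put $h_{i,0}:=1$, $h_{i,k}:=D_{i,k}-D_{i,k-1}$ and $h_i(\zeta):=\sum_kh_{i,k}\zeta^k$. The \emph{growth rate} $\omega>1$ is defined by
\begin{equation}\label{omega}
\sum_{i=1}^d\Big(1-\frac1{h_i(1/\omega)}\Big)=1 .
\end{equation}
We will see in Lemma \ref{count} that $N$ is of order $\omega^n$. For $\M_n(E_1,\dots,E_d)$ we have $\omega=d$.

The Hankel matrix $H_k(\varphi)$ of a functional $\varphi$ on $A^{(2k)}$ is the matrix $(\varphi(p^*p'))$, where $p,p'$ run through a fixed basis of $A^{(k)}$. For a state $\mu$ of $A_i$ we define $H_k(\mu)$ in the same way, using $A_i^{(k)}$, and set
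\begin{equation}\label{J}
\mathcal J_i(\mu):=\sum_{k\ge1}\omega^{-k}\log\frac{\det H_k(\mu)}{\max_{\mu'}\det H_k(\mu')}\in[-\infty,0].
\end{equation}
The maximum is over all states of $A_i$, and the ratio does not depend on the basis.

Recall that the free product $\tau=\nu_1*\dots*\nu_d$ of states $\nu_i$ of $A_i$ is the unique state of $A$ that extends the $\nu_i$ and satisfies $\tau(a_1\cdots a_r)=0$ whenever $r\ge1$, $a_s\in A_{i_s}$, $\nu_{i_s}(a_s)=0$ and $i_s\ne i_{s+1}$ (see Nica and Speicher, 2006). All random variables are defined on one probability space, with arbitrary dependence between different $n$.

\begin{theorem}\label{LLN}\strut
\begin{enumerate}
\item The functional $\mathcal J_i$ has a unique maximizer $\nu_i$ among the states of $A_i$.
\item Let $\tau:=\nu_1*\dots*\nu_d$ and let $\varphi_n$ be uniformly distributed on $\M_n$. Then for every $k\geq 1$ and $p\in A^{(k)}$, as $n\to\infty$,
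\[
\varphi_n(p)\to\tau(p)\qquad\text{almost surely and in }L^1 .
\]
Moreover, for every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(|\varphi_n(p)-\tau(p)|>\varepsilon)\le e^{-cN}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}\strut
\begin{enumerate}
\item The limit is universal in two senses. Freeness holds for all factors, and $\nu_i$ depends on the other factors only through the number $\omega$. By the exponential bound, the limit is also the same for every distribution on $\M_n$ whose density with respect to the uniform one is at most $e^{o(N)}$.
\item If the $A_i$ are commutative, then $\tau$ is a trace, although a typical point of $\M_n$ is not cyclically symmetric.
\item For $A_i=C(E_i)$, \eqref{J} is the criterion of L\"auter (1974) for optimal designs in polynomial regression of unknown degree, with a geometric prior on the degree. On intervals such criteria were solved with canonical moments by Dette (1990), and we use his method for the next result.
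\end{enumerate}
\end{remark}

Let $\mu_{p_1,p_2}$ be the probability measure on $[-1,1]$ whose odd canonical moments equal $p_1$ and whose even canonical moments equal $p_2$. These are the free binomial distributions in Theorem 2.1 of Dette et al.\ (2017).

\begin{cor}\label{interval}\strut
\begin{enumerate}
\item If $A_i=C([-1,1])$ and $A_i^{(1)}=\operatorname{span}\{1,x\}$, then $\nu_i=\mu_{1/2,\,\omega/(\omega+1)}$, that is,
\[
\nu_i(dx)=\frac{\sqrt{(4\omega-(\omega+1)^2x^2)_+}}{2\pi\omega(1-x^2)}\,dx+\frac{\omega-1}{2\omega}(\delta_{-1}+\delta_1).
\]
\item Under the uniform distribution on $\M_n([-1,1],\dots,[-1,1])$, the moments of $(X_1+\dots+X_d)/d$ converge almost surely to those of $\mu_{1/2,\,1/(d+1)}$, the law in \eqref{KM}.
\end{enumerate}
\end{cor}

\begin{cor}\label{groups}
Let $\Gamma_1,\dots,\Gamma_d$ be non-trivial groups with finite symmetric generating sets $S_i\ni e$. Assume $d\ge3$, or $d=2$ and $S_1\neq\Gamma_1$. Consider the restrictions to the ball of radius $n$ of the positive definite functions $f$ on $\Gamma_1*\dots*\Gamma_d$ with $f(e)=1$, and draw $f_n$ uniformly from this set. Then $f_n(g)\to0$ almost surely for every $g\ne e$.
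\end{cor}

We do not treat the uniform distribution on the smaller set of tracial moment sequences, and we do not prove a central limit theorem.

\section{Independent Coordinates and Large Deviations}\label{sec3}

Fix a basis $\B_i\ni1$ of $\bigcup_kA_i^{(k)}$ that consists of self-adjoint elements $a$ with degrees $|a|$, such that those with $|a|\le k$ span $A_i^{(k)}$. A \emph{word} is a product $a_1\cdots a_r$, $r\ge0$, of letters $a_s\in\B_{i_s}\setminus\{1\}$ with $i_s\ne i_{s+1}$. We call $i_s$ the colour of $a_s$ and $\sum_s|a_s|$ the degree of the word. The words of degree at most $k$ form a basis of $A^{(k)}$, which we use for $H_k$.

Let $\W_i$ be the set of words that do not begin with colour $i$, including the empty word $1$. Let $b_{i,k}$ be the number of its elements of degree $k$. Every word is uniquely of the form $au$ with $a\in\B_i$ and $u\in\W_i$. We write $m:=\lfloor n/2\rfloor$.

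An \emph{array} of colour $i$ and order $n$ is a family $\Phi$ of linear functionals $\Phi_{uv}$ on $A_i^{(n-|u|-|v|)}$, indexed by $u,v\in\W_i$ of degree at most $m$, with $\Phi_{vu}(a^*)=\overline{\Phi_{uv}(a)}$. It is \emph{realizable} if
\[
\Phi_{uv}(a)=\langle\pi(a)\xi_v,\xi_u\rangle
\]
for a unital representation $\pi$ of $A_i$ and vectors $\xi_u$. Equivalently, it is the restriction of a completely positive map from $A_i$ to matrices. It is \emph{normalized} if
\begin{equation}\label{norm}
\Phi_{uv}(a)=\delta_{u,v}\,\delta_{a,1}\qquad\text{for all }a\in\B_i\text{ with }|a|\le\big||u|-|v|\big| .
\end{equation}
The remaining entries $\Phi_{uv}(a)$, $a\in\B_i$, are the \emph{free entries}, and $|u|+|a|+|v|$ is their degree. For $j\le m$ let $H_j(\Phi)$ be the matrix $(\Phi_{uv}(aa'))$, indexed by the pairs $(a,u)$ and $(a',v)$ with $|a|+|u|\le j$ and $|a'|+|v|\le j$. The same definitions apply to arrays on smaller index sets. The normalized realizable arrays form a compact convex set $K_{i,n}$, which we equip with Lebesgue measure in the free entries.

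Let $\Omega_n$ be the open set of Hermitian functionals $\varphi$ on $A^{(n)}$ with $\varphi(1)=1$ and $H_m(\varphi)>0$. Such a $\varphi$ defines an inner product on $A^{(m)}$. For a word $w$ of degree $j\in[1,m]$, let $P_w$ be the component of $w$ orthogonal to $A^{(j-1)}$. These are the monic orthogonal polynomials of $\varphi$ (cf.\ Anshelevich, 2008). Let $G_j$ be their Gram matrix, split into blocks $G_j^{ii'}$ according to the first colours. Put
\[
R_j^{ii'}:=(G_j^{ii})^{-1/2}\,G_j^{ii'}\,(G_j^{i'i'})^{-1/2}.
\]
The matrix $R_j$ lies in the bounded convex set $\mathcal R_j$ of positive definite matrices with identity diagonal blocks. We assign the degree $2j$ to its entries.

For $u\in\W_i$ of degree $j$, let $u'$ be the component of $u$ orthogonal both to $A^{(j-1)}$ and to the words of degree $j$ that begin with colour $i$. Let $\Gamma_{i,j}$ be the Gram matrix of the $u'$. Define
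\[
\tilde u:=\sum_{v\in\W_i,\,|v|=j}(\Gamma_{i,j}^{-1/2})_{vu}\,v',\qquad\tilde1:=1,\qquad
(\Phi_i)_{uv}(a):=\varphi(\tilde u^*a\tilde v).
\]
Thus $\Phi_i$ describes how $A_i$ acts, and the $R_j$ describe the angles between different colours.

\begin{theorem}\label{coord}
The map $\varphi\mapsto(R_1,\dots,R_m,\Phi_1,\dots,\Phi_d)$ is a diffeomorphism from $\Omega_n$ onto
\[
\prod_{j=1}^m\mathcal R_j\times\prod_{i=1}^d\{\Phi\text{ normalized of colour }i:H_m(\Phi)>0\}.
\]
The coordinates of degree at most $t$ and the restriction $\varphi|_{A^{(t)}}$ determine each other. A point $\varphi\in\Omega_n$ lies in $\M_n$ if and only if $\Phi_i\in K_{i,n}$ for all $i$.

Under the uniform distribution on $\M_n$, the variables $R_1,\dots,R_m,\Phi_1,\dots,\Phi_d$ are independent. Their densities on $\mathcal R_j$ and $K_{i,n}$ are proportional to
\[
(\det R_j)^{D_{n-j}-D_j}\qquad\text{and}\qquad\prod_{j=1}^m\big(\det H_j(\Phi_i)\big)^{c_{i,j}},
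\]
where $c_{i,j}:=b_{i,j}+b_{i,n-j}$ for $j<n/2$, and $c_{i,j}:=b_{i,j}$ for $j=n/2$.
\end{theorem}

We now turn to large deviations, in the sense of Dembo and Zeitouni (2010). The state space of $A$ carries the weak-$*$ topology, in which it is compact and metrizable.

\begin{theorem}\label{LDP}
For every state $\varphi$ of $A$ the limit
\[
I(\varphi):=\lim_{k\to\infty}\frac1{D_k}\log\frac{\det H_k(\tau)}{\det H_k(\varphi)}
\]
exists in $[0,\infty]$, and it vanishes only for $\varphi=\tau$. Let $\varphi_n$ be any random states of $A$ whose restrictions to $A^{(n)}$ are uniformly distributed on $\M_n$. Then $(\varphi_n)_n$ satisfies a large deviations principle with speed $N$ and good convex rate function $I$.
\end{theorem}

\begin{remark}
For one variable on an interval, with the arcsine law in place of $\tau$, Szeg\H{o}'s theorem identifies the limit $I$ with the reversed Kullback--Leibler divergence. Theorem \ref{LDP} is therefore the non-commutative counterpart of the theorem of Gamboa and Lozada-Chang (2004).
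\end{remark}

\section{Proofs}\label{sec4}

The letters $C,c>0$ and $\varrho\in(0,1)$ denote constants that may change from line to line. We often use Fischer's inequality: the determinant of a positive semi-definite block matrix is at most the product of the determinants of its diagonal blocks. In the definite case, equality holds only for block diagonal matrices.

\begin{lemma}\label{count}
Equation \eqref{omega} has a unique solution $\omega>1$ for which all series $h_i(1/\omega)$ converge. There are $\omega_1\in(1,\omega)$ and $\gamma,\gamma_i>0$ such that
\[
D_{i,k}\le C\omega_1^k,\qquad b_{i,k}=\gamma_i\omega^k(1+O(\varrho^k)),\qquad D_k\sim\gamma\omega^k .
\]
We put $\lambda_i:=\gamma_i/\gamma$.
\end{lemma}

\begin{proof}
We have $h_{i,k+l}\le h_{i,k}h_{i,l}$. By Fekete's lemma, $h_i(\zeta)\to\infty$ as $\zeta$ increases to its radius of convergence, which may be infinite. Let $\zeta_0$ be the smallest of these radii. Then $F:=\sum_i(1-1/h_i)$ increases strictly on $[0,\zeta_0)$ from $0$ to a value larger than $1$. So $F=1$ has a unique root $1/\omega<\zeta_0$. If $\zeta_0>1$, then all $A_i$ are finite-dimensional and $F(1)=\sum_i(1-1/\dim A_i)>1$ by \eqref{aper}. Hence $\omega>1$ in all cases, and the bound on $D_{i,k}$ follows.

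Let $s(\zeta)$ and $b_i(\zeta)$ be the generating functions of all words and of $\W_i$. Then $s=h_ib_i$ and $b_i=1+\sum_{i'\ne i}(h_{i'}-1)b_{i'}$, so that
\begin{equation}\label{gf}
s=\frac1{1-F},\qquad b_i=\frac s{h_i}.
\end{equation}
Both functions have a simple pole at $1/\omega$. Let $M(\zeta)$ be the matrix with entries $(h_{i'}(\zeta)-1)1_{i\ne i'}$, so that $(b_i)_i=(\Id-M)^{-1}(1,\dots,1)^t$. The irreducible matrix $M(1/\omega)$ fixes the positive vector $(1/h_i(1/\omega))_i$.

Suppose that $\Id-M(\zeta)$ is singular and $|\zeta|\le1/\omega$. By Wielandt's theorem (Horn and Johnson, 2013, Section 8.4), $M(\zeta)$ is conjugate to $M(1/\omega)$ by a diagonal unitary matrix. In particular $|h_i(\zeta)-1|=h_i(1/\omega)-1$ for all $i$. If some $h_{i,2}>0$, this forces $\zeta=1/\omega$. Otherwise $d\ge3$ and $M(\zeta)=\omega\zeta M(1/\omega)$. Products along cycles of lengths $2$ and $3$ then give $\omega\zeta=1$ again. So $1/\omega$ is the only pole of $b_i$, and of $s/(1-\zeta)$, in a slightly larger disc. The asymptotics follow.
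\end{proof}

The proof of the next lemma uses the first-order argument of Kiefer and Wolfowitz (1960).

\begin{lemma}\label{extremal}
The functional $\mathcal J_i$ has a unique maximizer $\nu_i$, and $H_k(\nu_i)>0$ for all $k$. For a state $\mu$ of $A_i$ put
\[
e_k(\mu):=\log\frac{\det H_k(\nu_i)}{\det H_k(\mu)},\qquad\E(\mu):=\sum_{k\ge0}\omega^{-k}e_k(\mu).
\]
Then $\E$ is lower semi-continuous and non-negative, and it vanishes only at $\nu_i$. Uniformly in $\mu$,
\begin{equation}\label{ek}
\omega^{-k}e_k(\mu)\ge-C\varrho^k,\qquad\sum_{k\le K}\omega^{-k}e_k(\mu)\ge-C\varrho^K .
\end{equation}
\end{lemma}

\begin{proof}
The separable algebra $A_i$ has a faithful state, so the maxima in \eqref{J} are positive. Let $\mu_k$ attain the $k$-th one. Then $\mathcal J_i(\sum_{k\ge1}2^{-k}\mu_k)\ge-\sum_k\omega^{-k}kD_{i,k}\log2>-\infty$. The functional $\mathcal J_i$ is upper semi-continuous. It is strictly concave where it is finite, since the matrices $H_k(\mu)$ determine $\mu$. This gives $\nu_i$ and the properties of $\E=\mathcal J_i(\nu_i)-\mathcal J_i$.

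For $0<t\le1/2$, the quotient $-e_k((1-t)\nu_i+t\mu)/t$ is at least $-2D_{i,k}$. As $t\downarrow0$ it increases to $\tr(H_k(\nu_i)^{-1}H_k(\mu))-D_{i,k}$. Since $\E\ge0$, monotone convergence gives
\[
\sum_k\omega^{-k}\tr\big(H_k(\nu_i)^{-1}H_k(\mu)\big)\le\sum_k\omega^{-k}D_{i,k}\le C .
\]
Hence $-e_k(\mu)\le D_{i,k}\log(C\omega^k)$, which proves the first bound in \eqref{ek}.

For the second, let $\mu'=(1-t)\mu+t\nu_i$. Then $e_k(\mu')\le e_k(\mu)+2tD_{i,k}$ and $e_k(\mu')\le D_{i,k}\log(1/t)$. Use the first estimate for $k\le K$ and the second for $k>K$ to get
\[
0\le\E(\mu')\le\sum_{k\le K}\omega^{-k}e_k(\mu)+Ct+C(\omega_1/\omega)^K\log(1/t).
\]
Now take $t=\frac12(\omega_1/\omega)^K$.
\end{proof}

Membership in $\M_n$ can be tested one colour at a time. The argument is a truncated GNS construction, as in Helton and McCullough (2004).

\begin{lemma}\label{glue}
A Hermitian functional $\varphi$ on $A^{(n)}$ with $\varphi(1)=1$ lies in $\M_n$ if and only if for every $i$ the array $(\varphi(u^*av))$ of colour $i$ is realizable.
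\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let the $i$-th array be realized by $\pi_i$ and $(\xi_u^i)_u$ on a separable Hilbert space $\mathcal H_i$. The linear map $A^{(m)}\to\mathcal H_i$, $au\mapsto\pi_i(a)\xi^i_u$, carries the form $\varphi(p^*p')$ to the inner product. So this form is positive semi-definite, and the associated Hilbert space $\mathcal H_0$ of classes $[p]$ is a subspace of every $\mathcal H_i$. Put
\[
\mathcal H:=\mathcal H_0\oplus\bigoplus_i(\mathcal H_i\ominus\mathcal H_0)\oplus\ell^2 .
\]
Extend $\pi_i$ to $\mathcal H$ by any unital representation on $\mathcal H\ominus\mathcal H_i$. This defines a representation $\pi$ of $A$. Let $\xi:=[1]$. Induction on the number of letters gives $\pi(w)\xi=[w]$ for all words with $|w|\le m$.

Write a non-empty word $w$ with $|w|\le n$ as $u^*av$, where $a$ is a letter that contains or touches its midpoint. If $a$ has colour $i$, then $u,v\in\W_i$ and $|u|,|v|\le m$. Hence $\langle\pi(w)\xi,\xi\rangle=\langle\pi_i(a)\xi_v^i,\xi_u^i\rangle=\varphi(w)$.
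\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
\emph{Normalization and realizability.} For $u\in\W_i$ of degree $l$, the construction gives
\begin{equation}\label{tri}
\tilde u-\sum_{v\in\W_i,\,|v|=l}(\Gamma_{i,l}^{-1/2})_{vu}\,v\ \in\ \operatorname{span}\{av:a\in\B_i,\ v\in\W_i,\ |v|<l,\ |a|+|v|\le l\}.
\end{equation}
The coefficients depend only on $\varphi|_{A^{(2l)}}$. The $\tilde u$ of degree $l$ are orthonormal and orthogonal to the span in \eqref{tri}. That span contains $a\tilde v$ whenever $|v|<l$ and $|a|+|v|\le l$. Hence $\Phi_i$ is normalized.

The relations \eqref{tri} are triangular and can be inverted without raising degrees. Applying them, or their inverses, to realizing vectors shows that $\Phi_i$ is realizable if and only if $(\varphi(u^*av))$ is. With Lemma \ref{glue}, this proves the statement on membership in $\M_n$.

\emph{The diffeomorphism.} A word of degree $t\geq1$ is of exactly one of two kinds.
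\begin{enumerate}
\item[(a)] Its midpoint is interior to a letter $a$ of some colour $i$. Then it equals $u^*av$ with $u,v\in\W_i$ and $|a|>||u|-|v||$, that is, $|u|,|v|<t/2$. These words correspond bijectively to the free entries of degree $t$.
\item[(b)] It equals $w^*w'$, where $w,w'$ have degree $t/2$ and begin with different colours. These words correspond bijectively to the entries of the off-diagonal blocks of $R_{t/2}$.
\end{enumerate}
We argue by induction on $t$, keeping the moments of degree less than $t$ fixed.

Insert \eqref{tri} into $\varphi(\tilde u^*a\tilde v)$. This shows that the free entries of colour $i$ and degree $t$ are an affine function of the moments of kind (a) with the same colour and degree. Ordered by $|u|+|v|$, this map is block triangular. For fixed $a$, $l=|u|$ and $l'=|v|$, its diagonal block is
\begin{equation}\label{block}
Y\mapsto\Gamma_{i,l}^{-1/2}\,Y\,\Gamma_{i,l'}^{-1/2},\qquad\Gamma_{i,0}:=1 .
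\end{equation}
So the map is bijective. If $t$ is odd, this completes the induction step.

Let $t=2j$. The block $G_j^{ii}$ is determined by the moments of lower degree and those of kind (a) and colour $i$. Let $g_{i,j}$ be the Gram matrix, modulo $A^{(j-1)}$, of the elements $a\tilde u$ with $|a|\ge1$ and $|a|+|u|=j$. By \eqref{tri} it is congruent to $G_j^{ii}$, and
\begin{equation}\label{gG}
\det G_j^{ii}=\det g_{i,j}\prod_{l<j}(\det\Gamma_{i,l})^{h_{i,j-l}} .
\end{equation}
By \eqref{norm}, the Schur complement of $H_{j-1}(\Phi_i)$ in $H_j(\Phi_i)$ is $g_{i,j}\oplus\Id$. Hence $H_j(\Phi_i)>0$ if and only if $G_j^{ii}>0$.

The off-diagonal blocks of $G_j$ are the moments of kind (b), shifted by functions of the moments of lower degree. So once all $G_j^{ii}>0$ are given, the off-diagonal blocks of $R_j$ are a bijective affine function of the moments of kind (b). Moreover, $H_j(\varphi)>0$ if and only if $R_j>0$. This completes the induction. All maps involved are smooth in both directions.

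\emph{The Jacobian.} Let $r_j$, $x_{i,j}$, $y_{i,j}$, $z_{i,j}$ be the logarithms of the determinants of $R_j$, $G_j^{ii}$, $\Gamma_{i,j}$, $g_{i,j}$, and let them be $0$ for $j=0$. The matrix $\Gamma_{i,j}$ is the Schur complement of $G_j^{ii}$ in $G_j$. Together with \eqref{gG} this gives
\begin{equation}\label{xyz}
y_{i,j}=r_j+\sum_{i'\ne i}x_{i',j},\qquad x_{i,j}=z_{i,j}+\sum_{l<j}h_{i,j-l}\,y_{i,l}.
\end{equation}
For $l\ne l'$, the inverse of \eqref{block} has real determinant $(\det\Gamma_{i,l})^{b_{i,l'}}(\det\Gamma_{i,l'})^{b_{i,l}}$, and it accounts for both pairs $(l,l')$ and $(l',l)$. For $l=l'$ it acts on Hermitian matrices and has determinant $(\det\Gamma_{i,l})^{b_{i,l}}$. In the same way, the moments of kind (b) and degree $2j$ contribute $\prod_i(\det G_j^{ii})^{b_{i,j}}$. So the Jacobian $J$ of the moments with respect to the new coordinates satisfies
\[
\log J=\sum_i\sum_{l=1}^m\alpha_{i,l}\,y_{i,l}+\sum_i\sum_{j=1}^mb_{i,j}\,x_{i,j},
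\]
where $\alpha_{i,l}$ counts the pairs $(a,v)\in\B_i\times\W_i$ with $|l-|v||<|a|\le n-l-|v|$.

Let $\eta_{i,l}$ count the words that begin with colour $i$ and have degree in $(l,n-l]$. Let $\kappa_{i,j}$ count the words in $\W_i$ with degree in $[j,n-j]$. Among the words $av$ counted by $\eta_{i,l}$, those not counted by $\alpha_{i,l}$ are exactly those with $l+|a|\le|v|$. Therefore, for $1\le l,j\le m$,
\[
\alpha_{i,l}=\eta_{i,l}-\sum_{j>l}h_{i,j-l}\,\kappa_{i,j},\qquad b_{i,j}=\kappa_{i,j}-\sum_{i'\ne i}\eta_{i',j}.
\]
Inserting this and using \eqref{xyz}, we obtain
\[
\log J=\sum_{j=1}^m\Big(\sum_i\eta_{i,j}\Big)r_j+\sum_i\sum_{j=1}^m\kappa_{i,j}\,z_{i,j}.
\]
We have $\sum_i\eta_{i,j}=D_{n-j}-D_j$ and $\log\det H_j(\Phi_i)=\sum_{l\le j}z_{i,l}$. Also $\kappa_{i,j}-\kappa_{i,j+1}=c_{i,j}$ and $\kappa_{i,m+1}=0$. Summation by parts gives the stated product density.

It remains to see that $\M_n\setminus\Omega_n$ is a null set. It lies in the zero set of the polynomial $\det H_m$. This polynomial is not zero, because $\Omega_n\neq\emptyset$ by the first part of the theorem: take $R_j=\Id$ and $\Phi_i=\nu_i\cdot\Id$.
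\end{proof}

We record a consequence of \eqref{xyz}. Let $G,r,x_i,z_i$ be the formal power series with coefficients $\log\det G_j,r_j,x_{i,j},z_{i,j}$. Then $G=r+\sum_ix_i$ and $h_ix_i=z_i+(h_i-1)G$. By \eqref{gf}, $G=sr+\sum_ib_iz_i$. Dividing by $1-\zeta$ gives
\begin{equation}\label{Hankel}
\log\det H_k(\varphi)=\sum_{j=1}^kD_{k-j}\log\det R_j+\sum_{i=1}^d\sum_{j=1}^kb_{i,k-j}\log\det H_j(\Phi_i).
\end{equation}

Next we study a single colour $i$. Fix $L\ge0$ and let $U:=\{u\in\W_i:|u|\le L\}$. Let $\K_i^L$ be the set of completely positive maps $\Theta:A_i\to\C^{U\times U}$ that satisfy \eqref{norm}. It is compact and metrizable under pointwise convergence. Put $\Theta^\circ:=\nu_i\cdot\Id$ and
\[
\Delta_j(\Theta):=\log\frac{\det H_j(\Theta^\circ)}{\det H_j(\Theta)},\qquad I_{i,L}(\Theta):=\lambda_i\sum_{j\ge1}\omega^{-j}\Delta_j(\Theta).
\]
For $t\ge2L$, let $\Pi_t$ extract the entries with $u,v\in U$ and $|u|+|a|+|v|\le t$.

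\begin{lemma}\label{onecolour}
The function $I_{i,L}$ is lower semi-continuous and non-negative, and it vanishes only at $\Theta^\circ$. Under the uniform distribution on $\M_n$, the vector $\Pi_t\Phi_i$ satisfies a large deviations principle with speed $N$ and good rate function $x\mapsto\inf\{I_{i,L}(\Theta):\Pi_t\Theta=x\}$.
\end{lemma}

\begin{proof}
Constants may depend on $L$ in this proof. Fischer's inequality gives
\[
\Delta_j(\Theta)\ge\sum_{u\in U,\,|u|\le j}e_{j-|u|}(\Theta_{uu}).
\]
By Lemma \ref{extremal}, it follows that
\begin{equation}\label{Delta}
\omega^{-j}\Delta_j\ge-C\varrho^j,\qquad I_{i,L}(\Theta)\ge\lambda_i\sum_{u\in U}\omega^{-|u|}\E(\Theta_{uu})\ge0 .
\end{equation}
The first bound and Fatou's lemma give lower semi-continuity. If $I_{i,L}(\Theta)=0$, then all $\Theta_{uu}$ equal $\nu_i$ and Fischer's inequality is an equality for every $j$. So $\Theta=\Theta^\circ$.

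Split an array $\Phi\in K_{i,n}$ into the sub-array $\Phi'$ on $U$, the sub-array $\Phi''$ on the remaining indices, and the mixed entries. Let $K'$ and $K''$ be the ranges of $\Phi'$ and $\Phi''$. The elements of $K'$ are the truncations of the elements of $\K_i^L$. For an array on any of these index sets write $f:=\prod_{j\le m}(\det H_j)^{c_{i,j}}$. By Fischer's inequality, $f(\Phi)\le f(\Phi')f(\Phi'')$.

The number $\ell$ of real coordinates outside $\Phi''$ satisfies
\[
\ell\le2|U|\sum_{l\le m}b_{i,l}D_{i,n-l}\le C(\omega\omega_1)^{n/2}.
\]
Hence $\ell\log N=o(N)$. We now compare sections and projections, in the spirit of Rogers and Shephard (1958). Let $V\in(0,\infty)$ be the largest $\ell$-dimensional volume of a fibre of the map $\Phi\mapsto\Phi''$ on $K_{i,n}$. Let $Q$ be a fibre of this volume, and put $Z:=V\int_{K''}f$. For every Borel set $S\subset K'$,
\begin{equation}\label{up}
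\int_{\{\Phi'\in S\}}f(\Phi)\,d\Phi\le Z\,\sup_Sf .
\end{equation}

For a lower bound, fix $\Theta\in K'$ and let $\varepsilon:=1/N$. Consider the arrays
\[
\Phi=(1-\varepsilon)(\Theta\oplus\Psi)+\varepsilon\,\Xi,\qquad\Psi\in K'',\ \Xi\in Q,
\]
where $\Theta\oplus\Psi$ has zero mixed entries. They lie in $K_{i,n}$. The parametrization by $(\Psi,\Xi)$ is injective, with Jacobian $\varepsilon^\ell(1-\varepsilon)^{\dim K''}$. We have $H_j(\Phi)\ge(1-\varepsilon)H_j(\Theta\oplus\Psi)$, and $\sum_{j\le m}c_{i,j}D_j\le CnN$ by Lemma \ref{count}. So $f(\Phi)\ge e^{-Cn}f(\Theta)f(\Psi)$, and therefore
\begin{equation}\label{low}
\int_{\{\Phi'\in(1-\varepsilon)\Theta+\varepsilon K'\}}f(\Phi)\,d\Phi\ge N^{-\ell}e^{-Cn}Z\,f(\Theta)=e^{-o(N)}Z\,f(\Theta).
\end{equation}

Finally, for $\Theta\in\K_i^L$,
\[
\frac1N\log\frac{f(\Theta^\circ)}{f(\Theta)}=\sum_{j\le m}\frac{c_{i,j}}N\,\Delta_j(\Theta),\qquad\frac{c_{i,j}}N\to\lambda_i\omega^{-j},\qquad0\le\frac{c_{i,j}}N\le C\omega^{-j}.
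\]
By \eqref{Delta} and dominated convergence, this sum tends to $I_{i,L}(\Theta)$ whenever that value is finite. By Fatou's lemma, its lower limit along any sequence $\Theta_n\to\Theta$ is at least $I_{i,L}(\Theta)$. Since $\K_i^L$ is compact, \eqref{up} and \eqref{low} show that the normalizing constant is $e^{o(N)}Zf(\Theta^\circ)$. Then \eqref{up} gives the upper bound for closed sets. The set in \eqref{low} shrinks to $\Pi_t\Theta$ under $\Pi_t$, so \eqref{low} gives the lower bound for open sets.
\end{proof}

The matrices $R_j$ are simpler. The set $\mathcal R_j$ does not depend on $n$, and $(D_{n-j}-D_j)/N\to\omega^{-j}$. By Laplace's method, $R_j$ satisfies a large deviations principle with speed $N$ and good rate function
\begin{equation}\label{Rrate}
R\mapsto-\omega^{-j}\log\det R .
\end{equation}
By Fischer's inequality, this function vanishes only at $R=\Id$.

\begin{proof}[Proof of Theorem \ref{LLN}]
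Part (1) is contained in Lemma \ref{extremal}. For part (2) we first compute the coordinates of $\tau$. Choose $\nu_i$-orthonormal bases of $\bigcup_kA_i^{(k)}$ that contain $1$ and are adapted to the degree. By freeness, the alternating products of their non-constant elements are orthonormal for $\tau$. In particular $H_k(\tau)>0$ for all $k$.

Each $P_w$ is a combination of such products of degree $|w|$ with the same sequence of colours as $w$. Hence $R_j=\Id$. It also follows that for $u\in\W_i$, the element $\tilde u$ is a combination of products that do not begin with colour $i$. Writing $a=\nu_i(a)+(a-\nu_i(a))$ and using freeness again, we get $\tau(\tilde u^*a\tilde v)=\nu_i(a)\delta_{u,v}$. So $\tau$ has the coordinates $R_j=\Id$ and $\Phi_i=\nu_i\cdot\Id$.

Let $2L\ge k$. The coordinates of degree at most $2L$ are entries of $R_1,\dots,R_L$ and of the $\Pi_{2L}\Phi_i$. By Lemma \ref{onecolour} and \eqref{Rrate}, they leave a given neighbourhood of the coordinates of $\tau$ with probability at most $e^{-cN}$ for large $n$. By Theorem \ref{coord} for the order $2L$, the number $\varphi_n(p)$ is a continuous function of these coordinates. This proves the exponential bound. The Borel--Cantelli lemma gives almost sure convergence, and $|\varphi_n(p)|\le\|p\|$ gives convergence in $L^1$.
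\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Call a state $\varphi$ non-degenerate if $H_k(\varphi)>0$ for all $k$. Such a state has coordinates of all degrees, and the part $\Phi_i^L$ of $\Phi_i$ with indices of degree at most $L$ belongs to $\K_i^L$. Define
\[
I_L(\varphi):=-\sum_{j\le L}\omega^{-j}\log\det R_j+\sum_iI_{i,L}(\Phi_i^L),\qquad I_\infty(\varphi):=\sup_LI_L(\varphi).
\]
For degenerate $\varphi$ put $I_\infty(\varphi):=\infty$. By Lemma \ref{onecolour} and \eqref{Rrate}, $I_\infty$ is non-negative and vanishes only at $\tau$.

\emph{The large deviations principle with rate $I_\infty$.} The state space is compact. By Theorem 4.1.11 of Dembo and Zeitouni (2010), it suffices to show that the upper and lower exponential rates of $\mathbb P(\varphi_n\in O)$ both tend to $-I_\infty(\varphi)$ as the neighbourhood $O$ shrinks to $\varphi$.

Let $\varphi$ be non-degenerate. For some $L$, the set $O$ contains all states whose coordinates of degree at most $2L$ are close enough to those of $\varphi$. Independence, Lemma \ref{onecolour} and \eqref{Rrate} give
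\[
\liminf_{n\to\infty}\frac1N\log\mathbb P(\varphi_n\in O)\ge-I_L(\varphi)\ge-I_\infty(\varphi).
\]
Conversely, fix $L$ and a number $B<I_L(\varphi)$. The maps $\Pi_t$ generate the topology of $\K_i^L$, and $I_{i,L}$ is lower semi-continuous. So there are $t$ and closed neighbourhoods of the $\Pi_t\Phi_i^L$ and of $R_1,\dots,R_L$ on which the sum of the rate functions exceeds $B$. Their common preimage is a neighbourhood $O$ of $\varphi$ with $\limsup_nN^{-1}\log\mathbb P(\varphi_n\in O)\le-B$.

Now let $\det H_k(\varphi)=0$. On a small neighbourhood of $\varphi$, formula \eqref{Hankel} forces one of the numbers $\det R_j$, $\det H_j(\Phi_i)$ with $j\le k$ to be small. By \eqref{Rrate} and \eqref{Delta}, the rate of this event tends to infinity as the neighbourhood shrinks.

\emph{Identification of the rate.} For degenerate $\varphi$ the limit $I(\varphi)$ is $\infty$. Let $\varphi$ be non-degenerate. We treat the terms in \eqref{Hankel} separately. The ratios $D_{k-j}/D_k$ are at most $C\omega^{-j}$ and tend to $\omega^{-j}$, and $\log\det R_j\le0$. Hence
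\[
-\sum_{j\le k}\frac{D_{k-j}}{D_k}\log\det R_j\longrightarrow-\sum_{j\ge1}\omega^{-j}\log\det R_j\in[0,\infty].
\]

Fix a colour $i$. For $L,l\ge0$ put
\[
\epsilon_{L,l}:=\omega^{-L-l}\big(\Delta_{L+l}(\Phi_i^L)-\Delta_{L+l}(\Phi_i^{L-1})\big),\qquad\delta_L:=\sum_{l\ge0}\epsilon_{L,l},
\]
where the subtracted term is $0$ for $L=0$. Let $\mu_L$ be the average of the $b_{i,L}$ states $(\Phi_i)_{uu}$ with $|u|=L$. Fischer's inequality and the concavity of $\log\det$ give
\begin{equation}\label{eps}
\epsilon_{L,l}\ge b_{i,L}\,\omega^{-L}\cdot\omega^{-l}e_l(\mu_L).
\end{equation}
Here $c\le b_{i,L}\omega^{-L}\le C$. So by Lemma \ref{extremal}, uniformly in $L$,
\begin{equation}\label{eps2}
\epsilon_{L,l}\ge-C\varrho^l,\qquad\sum_{l\le K}\epsilon_{L,l}\ge-C\varrho^K,\qquad\delta_L\ge c\,\E(\mu_L)\ge0 .
\end{equation}
Telescoping gives $I_{i,L}(\Phi_i^L)=\lambda_i(\delta_0+\dots+\delta_L)$.

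Let $\theta_t:=b_{i,t}/(\gamma_i\omega^t)=1+O(\varrho^t)$, which is positive. By \eqref{Hankel}, the contribution of colour $i$ to $D_k^{-1}\log(\det H_k(\tau)/\det H_k(\varphi))$ is
\[
\frac{\gamma_i\omega^k}{D_k}\sum_{L\le k}Y_{L,k-L},\qquad Y_{L,T}:=\sum_{l\le T}\theta_{T-l}\,\epsilon_{L,l}.
\]
The prefactor tends to $\lambda_i$. It thus remains to prove
\begin{equation}\label{goal}
\sum_{L\le k}Y_{L,k-L}\to\sum_L\delta_L\qquad\text{in }[0,\infty].
\end{equation}
For fixed $L$ we have $Y_{L,T}\to\delta_L$ as $T\to\infty$, by dominated convergence or, if $\delta_L=\infty$, by Fatou's lemma. By \eqref{eps2}, both $|\sum_{l\le K}\epsilon_{L,l}|$ and $\sum_{l>K}|\epsilon_{L,l}|$ are at most $\delta_L+C\varrho^K$. Split the sum $Y_{L,T}$ at $l=T/2$. For $l\le T/2$ we have $\theta_{T-l}=1+O(\varrho^{T/2})$, and treating positive and negative parts separately we obtain
\begin{equation}\label{Y}
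-C\varrho^{T/2}\le Y_{L,T}\le C\delta_L+C\varrho^{T/2}.
\end{equation}
If $\sum_L\delta_L=\infty$, the lower bound in \eqref{Y} gives \eqref{goal}.

Suppose that $\sum_L\delta_L<\infty$. Then $\E(\mu_L)\to0$, so $\mu_L\to\nu_i$ and $e_l(\mu_L)\to0$ for each $l$. By \eqref{eps} and dominated convergence, the sum over $l$ of the negative parts of $\epsilon_{L,l}$ tends to $0$ as $L\to\infty$. As $\delta_L\to0$, it follows that $\sum_l|\epsilon_{L,l}|\to0$. Hence $\sigma_{L_0}:=\sup_{L>L_0,\,T\geq0}|Y_{L,T}|\to0$ as $L_0\to\infty$. By \eqref{Y},
\[
\sum_{L_0<L\le k}|Y_{L,k-L}|\le C\sum_{L>L_0}\delta_L+\sum_{T\ge0}\min\big(C\varrho^{T/2},\sigma_{L_0}\big).
\]
The right-hand side does not depend on $k$ and tends to $0$ as $L_0\to\infty$. This proves \eqref{goal}, and hence $I=I_\infty$. As a pointwise limit of convex functions, $I$ is convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
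Let $\mu$ be a probability measure on $[-1,1]$ with infinite support and canonical moments $p_j=1-q_j\in(0,1)$, and put $q_0:=1$. Its orthogonal polynomials have the recurrence coefficients $\beta_j=4q_{2j-2}p_{2j-1}q_{2j-1}p_{2j}\le1$, and $\det H_k(\mu)=\prod_{j\le k}\beta_j^{k-j+1}$ (Dette and Studden, 1997). So up to a positive factor and an additive constant, $\mathcal J_i(\mu)$ equals
\[
\sum_{j\ge1}\omega^{-j}\big(\log(p_{2j-1}q_{2j-1})+\log p_{2j}+\omega^{-1}\log q_{2j}\big).
\]
Every sequence in $(0,1)$ is a sequence of canonical moments. The maximum is therefore attained at $p_{2j-1}=1/2$ and $p_{2j}=\omega/(\omega+1)$. The explicit form of this measure is given in Theorem 2.1 of Dette et al.\ (2017). This proves (1).

For $t>1$, let $\mathrm{Bin}_t$ be the image of $\mu_{1/2,1/t}$ under $x\mapsto tx$. It is symmetric, with $\beta_1=t$ and $\beta_j=t-1$ for $j\ge2$. So its Stieltjes transform is $S=1/(z-tg)$, where $g=1/(z-(t-1)g)$. This gives $S=g/(1-g^2)$ and $z-1/S=tg$. The first relation does not involve $t$, so the $R$-transform of $\mathrm{Bin}_t$ is $t$ times a fixed function. Hence $\mathrm{Bin}_t\boxplus\mathrm{Bin}_{t'}=\mathrm{Bin}_{t+t'}$.

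In (2) we have $\omega=d$. Put $t=(d+1)/d$. Under $\tau$, the variables $tX_i$ are free with law $\mathrm{Bin}_t$, so their sum has the law $\mathrm{Bin}_{d+1}$. Dividing by $dt=d+1$ shows that the mean of the $X_i$ has the law $\mu_{1/2,1/(d+1)}$. Its density is \eqref{KM}, and Theorem \ref{LLN} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Take $A_i=C^*(\Gamma_i)$ and $A_i^{(1)}=\operatorname{span}S_i$. Then \eqref{aper} holds, and $\M_n$ is the set described in the corollary. In the basis of group elements, $H_k(\mu)$ has unit diagonal. By Hadamard's inequality, the indicator function of $e$ maximizes every $\det H_k$, so it equals $\nu_i$. The free product of these states is the indicator function of $e$ on $\Gamma_1*\dots*\Gamma_d$.
\end{proof}

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Anshelevich, M. (2008). Monic non-commutative orthogonal polynomials. \emph{Proc. Amer. Math. Soc.}, 136:2395--2405.

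Austin, T. (2025). Annealed almost periodic entropy. Preprint.

Bakonyi, M. and Timotin, D. (2007). Extensions of positive definite functions on free groups. \emph{J. Funct. Anal.}, 246:31--49.

Chang, F.~C., Kemperman, J.~H.~B., and Studden, W.~J. (1993). A normal limit theorem for moment sequences. \emph{Ann. Probab.}, 21:1295--1309.

Dembo, A. and Zeitouni, O. (2010). \emph{Large Deviations Techniques and Applications}. Springer, Berlin.

Dette, H. (1990). A generalization of $D$- and $D_1$-optimal designs in polynomial regression. \emph{Ann. Statist.}, 18:1784--1804.

Dette, H. and Nagel, J. (2012). Distributions on unbounded moment spaces and random moment sequences. \emph{Ann. Probab.}, 40:2690--2704.

Dette, H. and Studden, W.~J. (1997). \emph{The Theory of Canonical Moments with Applications in Statistics, Probability, and Analysis}. Wiley, New York.

Dette, H., Tomecki, D., and Venker, M. (2017). Universality in random moment problems. arXiv:1709.02266.

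Dette, H., Tomecki, D., and Venker, M. (2018). Random moment problems under constraints. arXiv:1806.04652.

Gamboa, F. and Lozada-Chang, L.~V. (2004). Large deviations for random power moment problem. \emph{Ann. Probab.}, 32:2819--2837.

Gamboa, F., Nagel, J., Rouault, A., and Wagener, J. (2012). Large deviations for random matricial moment problems. \emph{J. Multivariate Anal.}, 106:17--35.

Helton, J.~W. and McCullough, S.~A. (2004). A Positivstellensatz for non-commutative polynomials. \emph{Trans. Amer. Math. Soc.}, 356:3721--3737.

Horn, R.~A. and Johnson, C.~R. (2013). \emph{Matrix Analysis}, second edition. Cambridge University Press.

Karlin, S. and Shapley, L.~S. (1953). Geometry of moment spaces. \emph{Mem. Amer. Math. Soc.}, 12.

Kesten, H. (1959). Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92:336--354.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.}, 12:363--366.

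L\"auter, E. (1974). Experimental design in a class of models. \emph{Math. Operationsforsch. Statist.}, 5:379--398.

Lozada-Chang, L.~V. (2005). Large deviations on moment spaces. \emph{Electron. J. Probab.}, 10:662--690.

McKay, B.~D. (1981). The expected eigenvalue distribution of a large regular graph. \emph{Linear Algebra Appl.}, 40:203--216.

Nica, A. and Speicher, R. (2006). \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press.

Rogers, C.~A. and Shephard, G.~C. (1958). Convex bodies associated with a given convex body. \emph{J. London Math. Soc.}, 33:270--281.

Voiculescu, D. (1991). Limit laws for random matrices and free products. \emph{Invent. Math.}, 104:201--220.

}
\end{document}
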